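\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\slie}{\mathfrak{sl}}

\begin{document}

\title{Fixed Local Fields Make Every Connected Quantum Network Strongly Structurally Controllable from One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong structural controllability from one vertex}
\institute{}

\maketitle

\begin{abstract}
A network is structurally controllable if it can be steered for almost all values of its couplings, and strongly structurally controllable if it can be steered for all nonzero values. It has been argued that a linear quantum network acquires the first property, with one driving signal, after being rewired by entanglement. The second property was left open. I prove it without linearity and without rewiring. Take any connected network of finite-level systems with any two-body interactions, driven by one signal at any one vertex. For almost every choice of static single-vertex fields, every unitary operation can be performed for all nonzero couplings below a threshold, which scales with the fields. For static fields the threshold cannot be removed. It disappears with an arbitrarily weak periodic local field that depends only on the dimensions of the vertices. This field makes one signal as good as independent control of all vertices, even for many-body interactions. A similar field makes every accessible directed linear network controllable from one vertex for all nonzero weights.
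\keywords{Quantum Networks \and Strong Structural Controllability \and Local Control}
\PACS{03.67.Ac \and 02.30.Yy \and 89.75.Fb}
\end{abstract}

Quantum processors, simulators and communication lines are assembled from small systems coupled to one another, and all of them are growing. Each control line attached to such a network takes space, needs calibration and lets noise in. It is natural to ask how few lines are enough. Since coupling strengths are seldom known well, we would also like to read the answer from the wiring diagram.

Siomau \cite{Siomau} argued that one line is enough for any connected quantum network. His conclusion has three restrictions. The dynamics must be linear. The network must be rewired by local operations and classical communication (LOCC), with up to $N^3$ operations for a pair of distant vertices among $N$. Finally, exceptional values of the couplings are excluded, and controllability for all values is posed as an open problem. I show that all three restrictions can be lifted by single-vertex fields that are fixed in advance and depend neither on the task nor on the values of the couplings. Theorem~\ref{th:static}, the main result, uses static fields. Theorems~\ref{th:periodic} and \ref{th:linear} use periodic ones, and the latter treats the linear model of \cite{Siomau} itself.

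Let me first recall the classical theory. A linear network driven at one vertex $r$, the {\it root}, obeys
\begin{equation}\label{linear}
\dot{\mathbf x}(t)=A\,\mathbf x(t)+\mathbf e_r\,u(t),
\end{equation}
where $A_{kj}\neq0$ represents an edge $j\to k$. A vertex is {\it accessible} if a directed path leads to it from $r$. Lin's theorem \cite{Lin,Liu} names two obstacles to structural controllability: inaccessible vertices, and dilations, which are sets of vertices fed by fewer vertices than they contain. Dilations can be removed by adding edges \cite{Wang}, and they are absent when every vertex has dynamics of its own \cite{Cowan}.

{\it Strong} structural controllability \cite{Mayeda} is much more demanding. It is governed by the zero forcing, or infection, process on the graph \cite{Monshizadeh}, and it fails already for a triangle. Let $r=1$ and $A=-iG$, with $G$ real and symmetric. Choose the diagonal of $G$ and $G_{23}\ne0$ at will. A real eigenvector $(p_2,p_3)$ of the block on $\{2,3\}$ has nonzero entries. If $G_{12}=\kappa p_3$ and $G_{13}=-\kappa p_2$, then $(0,p_2,p_3)$ is a mode that the signal never reaches. The couplings may be arbitrarily weak, and there is no edge left to add. Within Eq.~(\ref{linear}), therefore, neither new edges nor static detunings can solve the open problem.

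Now let each vertex $j=1,\dots,N$, with $N\geq2$, carry a quantum system with $d_j\ge2$ levels, and put $D=\prod_jd_j$. The network is a simple graph with edge set $\mathcal E$, and its Hamiltonian is
\begin{equation}\label{model}
H(g)+u(t)B,\qquad H(g)=\sum_j h_j+\sum_{e\in\mathcal E}g_eW_e .
\end{equation}
The {\it local field} $h_j$ acts on vertex $j$. The {\it interaction} $W_e$ acts on the two ends of $e$ and is not a sum of single-vertex operators. The {\it couplings} $g_e$ are real. The operator $B\ne0$ acts on the root. All these operators are Hermitian and, without loss of generality, traceless. The network is {\it controllable} if every unitary on its $D$-dimensional state space is produced, up to a phase, by some real piecewise constant signal $u(t)$. This holds if and only if $iH(g)$ and $iB$ generate the Lie algebra $\mathfrak{su}(D)$ \cite{Jurdjevic}. I call $g$ {\it connected} if the edges with $g_e\ne0$ connect all vertices.

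Almost every Hamiltonian is controllable through a small subsystem \cite{Lloyd}, but Hamiltonians with a prescribed graph and prescribed interactions form a set of measure zero. Connectedness is known to suffice for spins with distinct gyromagnetic ratios when the control acts on all of them \cite{Albertini}. The closest result that holds for all nonzero couplings is due to Burgarth, Bose, Bruder and Giovannetti \cite{Burgarth}. It needs no added fields, but it requires full control of an infecting set of vertices and ``algebraically propagating'' interactions, which excludes the Ising and $XY$ types. One vertex infects only a chain. A star needs $N-2$ controlled vertices and a complete graph needs $N-1$. Later work provides efficient control of lattices through a vanishing fraction of their vertices \cite{Gokler}, an algorithmic test for individual qubit arrays \cite{Gago}, and further universality criteria with applications to spin chains \cite{Smith,Junge,Cai}. Liang et al.\ \cite{Liang} show that one of two controls can be frozen at almost any static value, under a hypothesis on conical intersections of the spectrum. To my knowledge, no earlier result gives control from a single vertex for all graphs and all interactions, even with generic couplings.

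\begin{theorem}\label{th:static}
Fix the graph, the dimensions $d_j$, the interactions $W_e$, the root and $B$. For Lebesgue almost every $h=(h_1,\dots,h_N)$ there is $g_*>0$ with the following property. For every $g$ with $\max_e|g_e|\le g_*$, the network (\ref{model}) is controllable if and only if $g$ is connected.
\end{theorem}

Multiplying $h$ by a positive constant multiplies $g_*$ by the same constant. An upper bound on the couplings is thus all that we need to know about them to choose the fields. They may be equal, have opposite signs, or differ by any number of orders of magnitude.

If $g$ is not connected, the evolution factorizes and the network is not controllable. For connected $g$, let $\mathcal L(g)$ be the complex Lie algebra generated by the operators $\ad_{H(g)}^sB$, $s\ge0$, where $\ad_H=[H,\cdot\,]$. I shall prove that
\begin{equation}\label{goal}
\mathcal L(g)=\slie(D),
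\end{equation}
the algebra of all traceless matrices, which implies controllability. The idea is to write $B$ in the eigenbasis of $H(g)$ and look at the transitions that change the state of {\it every} vertex along a path from the root. These transitions record which vertices the path visits. For a suitably chosen path to each vertex, this rules out the kind of cancellation seen in the triangle.

Let $|a\rangle$ and $\varepsilon_{ja}$ be the eigenvectors and eigenvalues of $h_j$. For product states $\alpha=(a_j)$ and $\beta=(b_j)$, the {\it pattern} $\mu$ of $|\alpha\rangle\langle\beta|$ consists of the set of vertices with $a_j\ne b_j$, called its {\it support}, together with the ordered pairs $(a_j,b_j)$ on that set. Every operator splits as $O=\sum_\mu O_\mu$, where $O_\mu$ keeps the matrix elements of pattern $\mu$. In particular, $O_\emptyset$ is the diagonal part. With $j$ running over the support, put
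\[
T_\mu=\prod_j|a_j\rangle\langle b_j|,\qquad
\omega_\mu=\sum_j(\varepsilon_{ja_j}-\varepsilon_{jb_j}).
\]
Write $Z^{ab}=|a\rangle\langle a|-|b\rangle\langle b|$. I require, for all $a\ne b$ and $a'\ne b'$, for every edge and for both orders of its ends,
\begin{equation}\label{bases}
\langle a|B|b\rangle\ne0,\quad
\tr\big[W_e\,(Z^{ab}\otimes|a'\rangle\langle b'|)\big]\ne0,\quad
\tr\big[W_e\,(Z^{ab}\otimes Z^{a'b'})\big]\ne0 .
\end{equation}
These conditions hold for almost all choices of the eigenbases. Indeed, the unitary conjugates of a nonzero traceless matrix span all traceless matrices. If one of the expressions vanished for all bases, then either $B=0$ or $W_e$ would be a sum of single-vertex operators. Each expression is therefore a nonzero real-analytic function on a product of unitary groups, and its zeros have measure zero.

I also require the energies to be {\it nonresonant}: different patterns, including the empty one, have different frequencies $\omega_\mu$. This excludes finitely many hyperplanes and makes the spectrum of $H(0)$ simple. For small $g$ there is then a unique unitary $U(g)$ near the identity, with positive diagonal entries, such that $\Lambda(g)=U^\dagger H(g)U$ is diagonal. It is real-analytic in $g$, so
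\begin{equation}\label{series}
\tilde B(g)=U^\dagger BU=\sum_mC_m\,g^m,\qquad \|C_m\|\le M\rho^{-|m|},
\end{equation}
for some $M,\rho>0$. Here $g^m=\prod_eg_e^{m_e}$, $|m|=\sum_em_e$, and the norm is the Hilbert--Schmidt norm. I regard $m$ as a multiset of edges, and denote by $K(m)$ the set of vertices joined to $r$ by these edges, including $r$. Then
\begin{equation}\label{linked}
C_m\ \mbox{acts as the identity outside } K(m).
\end{equation}
To see this, set all couplings outside $m$ to zero, which does not change $C_m$. By uniqueness, $U(g)$ becomes a tensor product over the connected components, and all factors but that of the root cancel in $U^\dagger BU$.

A {\it rooted path} is a path without repeated vertices that starts at $r$. It may have no edges. Let $P$ be a rooted path and let the support of $\mu$ be exactly the vertex set of $P$. I then say that $\mu$ {\it fills} $P$. By (\ref{linked}),
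\[
(C_P)_\mu=c_{P,\mu}T_\mu ,
\]
where the number $c_{P,\mu}$ can be computed in the network consisting of $P$ alone.

\begin{lemma}\label{lem:amplitude}
For fixed bases satisfying (\ref{bases}), each $c_{P,\mu}$ is a nonzero rational function of the energies $\varepsilon_{ja}$.
\end{lemma}

\begin{proof}
Each coefficient of nondegenerate perturbation theory is a polynomial in the matrix elements and the inverse energy gaps, so $c_{P,\mu}$ is rational. We show that it is nonzero by induction on the length of $P$. If $P$ has no edges, it equals $\langle a_r|B|b_r\rangle\ne0$.

Let $P$ consist of a path $P'$ ending at $j$ and one more edge $e=\{j,k\}$. Let $\mu'$ be the restriction of $\mu$ to $P'$. It is the pattern of a single matrix unit $|\alpha\rangle\langle\beta|$ of the network $P'$. Put $\omega=\varepsilon_{ka_k}-\varepsilon_{kb_k}$ and $w=\langle a_k|W_e|b_k\rangle$, an operator on vertex $j$. Denote by $\lambda_\gamma$ the exact eigenvalues of the network $P'$, and by $B_{\gamma\gamma'}$ and $w_{\gamma\gamma'}$ the matrix elements in its exact eigenbasis. They are analytic in the couplings $g'$ on $P'$. Since $B$ does not act on $k$ and $a_k\ne b_k$, first-order perturbation theory in $g_e$ gives
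\begin{equation}\label{first}
\frac{\partial}{\partial g_e}\langle\alpha,a_k|\tilde B|\beta,b_k\rangle\Big|_{g_e=0}
=\sum_\gamma\frac{w_{\alpha\gamma}B_{\gamma\beta}}{\lambda_\alpha-\lambda_\gamma+\omega}
+\sum_\gamma\frac{B_{\alpha\gamma}w_{\gamma\beta}}{\lambda_\beta-\lambda_\gamma-\omega}.
\end{equation}
The number $c_{P,\mu}$ is the coefficient of $g^{P'}$ in this expression.

Fix nonresonant energies on $P'$ with $c_{P',\mu'}\neq0$, and regard $c_{P,\mu}$ as a function of $\omega$. The terms with $\gamma\ne\alpha$ in the first sum and $\gamma\ne\beta$ in the second are analytic at $g'=0$, $\omega=0$. The two remaining terms add up to $(w_{\alpha\alpha}-w_{\beta\beta})B_{\alpha\beta}/\omega$. By (\ref{linked}), every monomial of $B_{\alpha\beta}$ contains all edges of $P'$, so the factor in brackets contributes only through its value at $g'=0$. Hence
\[
c_{P,\mu}=\frac{\langle a_j|w|a_j\rangle-\langle b_j|w|b_j\rangle}{\omega}\;c_{P',\mu'}+O(1)
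\qquad(\omega\to0).
\]
The residue is nonzero by the second condition in (\ref{bases}). \qed
\end{proof}

There are finitely many pairs $(P,\mu)$. Also, Lebesgue measure on the fields is the image of Haar measure on the bases times an absolutely continuous measure on the energies. Almost every $h$ therefore satisfies (\ref{bases}), is nonresonant, and has all $c_{P,\mu}\ne0$. {\it Fix such an $h$.} This choice does not involve $g$.

A nonzero coefficient is not yet enough, because other terms of (\ref{series}) may cancel it at special couplings. The next lemma chooses the paths according to $g$ so that this cannot happen.

\begin{lemma}\label{lem:tree}
Let $g$ be connected, with $\delta=\max_e|g_e|$ sufficiently small. There is a spanning tree $\mathcal T$ of edges with nonzero couplings such that, for every rooted path $P$ in $\mathcal T$ and every $\mu$ that fills $P$,
\[
\tilde B(g)_\mu/g^P=c_{P,\mu}T_\mu+O(\sqrt\delta).
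\]
The implied constant does not depend on $g$.
\end{lemma}

\begin{proof}
Give each edge with $g_e\neq0$ the length $\ell_e=\ln(\sqrt\delta/|g_e|)$. All lengths are at least $\ell_0=\frac12\ln(1/\delta)>0$. With $\ell(m)=\sum_em_e\ell_e$ we have
\[
|g^m|=\delta^{|m|/2}\exp(-\ell(m)).
\]
Let $\mathcal T$ be a tree of shortest paths from $r$, and let $P$ be a rooted path in it with $n$ edges. Consider any $m\ne P$ with $g^m(C_m)_\mu\ne0$. By (\ref{linked}), $K(m)$ contains all vertices of $P$. Hence $|m|\ge n$. Moreover, $m$ contains a path between the ends of $P$, so $\ell(m)\ge\ell(P)$.

If $|m|=n$, then $m$ is a tree on exactly the vertices of $P$. Each edge of $m$ is at least as long as the segment of $P$ between its ends, because $P$ is a shortest path. These $n$ segments cover every edge of $P$, since $m$ is connected. As $m\ne P$, one of them has at least two edges, so some edge of $P$ is covered twice. Thus $\ell(m)\ge\ell(P)+\ell_0$ in this case.

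In all cases $|g^m|\le\delta^{\max(1,|m|-n)/2}|g^P|$. There are at most $|\mathcal E|^s$ multisets with $|m|=s$, so the error has norm at most
\[
M\sum_{s\ge n}(|\mathcal E|/\rho)^s\,\delta^{\max(1,s-n)/2},
\]
which is $O(\sqrt\delta)$. \qed
\end{proof}

The transitions along the tree generate everything once we add a few diagonal operators. Let $\mathfrak t$ be the span of the traceless diagonal single-vertex operators. The rules (i)--(iii) in the next proof express the Jordan structure found by Kato, Owari and Maruyama \cite{Kato}. I include their short derivation.

\begin{lemma}\label{lem:generate}
Let $\mathcal T$ be a spanning tree, and let $\Gamma=\sum_e\xi_e(W_e)_\emptyset$ with real $\xi_e$ not all zero. Then $\mathfrak t$, $\Gamma$ and the operators $T_\mu$ whose patterns fill rooted paths in $\mathcal T$ generate $\slie(D)$.
\end{lemma}

\begin{proof}
Call the generated algebra $\mathfrak a$. The path without edges shows that $\mathfrak a$ contains $\slie(d_r)\otimes I$, where the first factor is the root. Define two spaces of operators on the other vertices,
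\[
\mathcal J=\{R:\ \slie(d_r)\otimes R\subset\mathfrak a\},\qquad
\mathcal K=\{R:\ I\otimes R\in\mathfrak a\}.
\]
Clearly $I\in\mathcal J$. The maps $\ad_x$ with $x\in\slie(d_r)$ annihilate $I$ and act irreducibly on $\slie(d_r)$. By Burnside's theorem, their products span all linear maps of $\slie(d_r)$. It follows that if $I\otimes R_0+\sum_sx_s\otimes R_s\in\mathfrak a$, with the $x_s$ traceless and linearly independent, then all $R_s\in\mathcal J$ and $R_0\in\mathcal K$.

Let $X,Y,Z$ be the Pauli matrices on two levels of the root. We have
\[
[X\otimes R,Y\otimes R']=iZ\otimes\{R,R'\},\qquad
[Z\otimes R,Z\otimes R']=Z^2\otimes[R,R'].
\]
Together with $[I\otimes R,x\otimes R']=x\otimes[R,R']$, this gives three rules.
\begin{itemize}
\item[(i)] $\mathcal J$ is closed under anticommutators. Hence it contains products of its commuting elements, and with $R,R'$ it contains $2RR'R=\{R,\{R,R'\}\}-\{R^2,R'\}$.
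\item[(ii)] $[\mathcal J,\mathcal J]\subset\mathcal K$. If $d_r\ge3$, then $Z^2$ is not scalar, and also $[\mathcal J,\mathcal J]\subset\mathcal J$.
\item[(iii)] $[\mathcal K,\mathcal J]\subset\mathcal J$.
\end{itemize}

Take $k\ne r$ and an operator $y$ on $k$ with zero diagonal. Let $S$ be the product of the cyclic shifts of the levels on all vertices strictly between $r$ and $k$ in $\mathcal T$. A shift and its inverse have zero diagonal. So the path to $k$ gives $Sy\in\mathcal J$, and the path to the parent of $k$ gives $S^{-1}\in\mathcal J$. By (i), $y\in\mathcal J$.

Call a vertex $k\neq r$ {\it full} if $\mathcal J$ contains all operators on it. If $d_k\ge3$, then $k$ is full, because the anticommutators $|a\rangle\langle a|+|b\rangle\langle b|$ of $|a\rangle\langle b|$ and $|b\rangle\langle a|$ span the diagonal matrices. For a qubit we have $X_k,Y_k\in\mathcal J$, and only $Z_k$ is in question.

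At least one vertex is full. If $d_r\geq3$, this follows from (ii), so it remains to treat a network of qubits. Then $\Gamma=\sum_{\{j,k\}}J_{jk}Z_jZ_k$ modulo $\mathfrak t$, and some $J_{jk}$ is nonzero by the third condition in (\ref{bases}). Put $R_j=\sum_{k\ne j,r}J_{jk}Z_k$. Writing this sum over edges as $Z_rR_r+\Gamma'$, we get $R_r\in\mathcal J$ and $\Gamma'\in\mathcal K$. For $j\ne r$, rule (iii) gives $[\Gamma',X_j]=2iY_jR_j\in\mathcal J$, and multiplication by $Y_j$ gives $R_j\in\mathcal J$. Choose $J_{jk}\ne0$ with $k\ne r$. Then $R_j-X_kR_jX_k=2J_{jk}Z_k\in\mathcal J$, so $k$ is full.

Now let $j$ be full and let $k\ne j,r$ be a qubit. For any operators $x,y$ on $j$,
\[
\{xX_k,\,yY_k\}=i[x,y]\,Z_k\in\mathcal J .
\]
Commutators span the traceless matrices. Hence $S_jZ_k\in\mathcal J$ for the cyclic shift $S_j$, and multiplication by $S_j^{-1}$ gives $Z_k\in\mathcal J$. All vertices other than the root are therefore full. By (i), $\mathcal J$ contains every operator on them, and by (ii), $\mathcal K$ contains every traceless one. Thus $\mathfrak a=\slie(D)$. \qed
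\end{proof}

\noindent{\it Proof of Theorem \ref{th:static}.}
Put $\tilde{\mathcal L}=U^\dagger\mathcal L(g)U$ and consider the Lie algebra
\[
\mathcal N(g)=\{O\in\slie(D):\ [O,\tilde{\mathcal L}]\subset\tilde{\mathcal L}\},
\]
which contains $\tilde{\mathcal L}$ and $\Lambda(g)$. We first separate transitions by their frequencies, a standard device \cite{Altafini}. Each matrix unit of pattern $\mu$ is an eigenvector of $\ad_{\Lambda(g)}$ with eigenvalue $\omega_\mu+O(\delta)$. For small $\delta$, different patterns share no eigenvalue, so the projection $O\mapsto O_\mu$ is a polynomial in $\ad_{\Lambda(g)}$ and preserves $\tilde{\mathcal L}$. In particular, $\tilde B_\mu\in\tilde{\mathcal L}$. Commutation with an element of $\mathfrak t$ multiplies each $O_\mu$ by a number, so $\mathfrak t\subset\mathcal N(g)$. Since $\Lambda(0)\in\mathfrak t$, the algebra $\mathcal N(g)$ also contains
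\begin{equation}\label{diag}
\frac{\Lambda(g)-\Lambda(0)}{\delta}=\sum_e\frac{g_e}{\delta}\,(W_e)_\emptyset+O(\delta).
\end{equation}

Suppose that $\mathcal N(g)\ne\slie(D)$ along a sequence of connected $g\to0$. Pass to a subsequence on which the tree of Lemma~\ref{lem:tree} is constant and $g/\delta$ converges to some $\xi$. Then $\max_e|\xi_e|=1$. By Lemma~\ref{lem:tree}, Eq.~(\ref{diag}) and $c_{P,\mu}\neq0$, each generator in Lemma~\ref{lem:generate} is a limit of elements of $\mathcal N(g)$. Finitely many nested commutators of these generators form a basis of $\slie(D)$. Linear independence is an open condition, so far along the sequence the same commutators of the approximating elements form a basis too. This is a contradiction.

Hence $\mathcal N(g)=\slie(D)$ for all connected $g$ below some threshold $g_*$. Then $\tilde{\mathcal L}$ is a nonzero ideal of the simple algebra $\slie(D)$, and (\ref{goal}) follows. \qed
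\medskip

If the couplings are given before the fields are chosen, no threshold is needed.

\begin{corollary}\label{cor}
For any fixed connected $g$, of any size, the network (\ref{model}) is controllable for almost every $h$. In particular, an arbitrarily small static change of the local fields makes any connected network controllable by one signal at any vertex.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:static} and scaling, the network is controllable for some $h$. Choose nested commutators of $iH(g)$ and $iB$ that form a basis of $\mathfrak{su}(D)$ at this $h$. Their determinant is a nonzero polynomial in $h$. \qed
\end{proof}

This includes Ising and $XY$ interactions, as well as stars and complete graphs with identical couplings.\footnote{The preprint of \cite{Burgarth} remarks, without proof, that an Ising chain in a field of generic direction is not controllable for $N>3$. By Corollary~\ref{cor}, this cannot hold for generic fields that vary from site to site.}

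Can the threshold be dropped from Theorem~\ref{th:static} itself? It cannot. Take the complete graph on nine qubits labelled modulo $9$, with $B=Z_r$. Put the interaction $X_jZ_{j+s}$ on the edge $\{j,j+s\}$ for $s=1,2$, and $Y_jZ_{j+s}$ for $s=3,4$. Given any fields $h_j=x_jX_j+y_jY_j+z_jZ_j$, choose nonzero couplings with
\[
g_{j,j+1}+g_{j,j+2}=-x_j,\qquad g_{j,j+3}+g_{j,j+4}=-y_j .
\]
The state with all $Z_j=1$ is then an eigenvector of both $H(g)$ and $B$, and no signal can move it. Nor can one static $h$ serve all interactions. If a vertex $k\ne r$ is coupled only through a non-scalar operator that commutes with $h_k$, that operator is conserved.

Both obstructions vanish when the local fields oscillate. Call an arbitrary traceless Hamiltonian $H_0$ {\it locally universal} if it is controllable when independent piecewise constant fields may be applied at all vertices. Every connected two-body network has this property, for example by Corollary~\ref{cor}. The many-body case is studied in \cite{Bremner}. The property is necessary for any scheme that acts through single-vertex operators, so the next theorem has the weakest possible hypothesis.

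\begin{theorem}\label{th:periodic}
Fix $d_1,\dots,d_N$, a period and a bound $\eta>0$. There is a local field $F(t)=\sum_jF_j(t)$, a trigonometric polynomial of that period with $\|F(t)\|\le\eta$, such that $H_0+F(t)+u(t)B$ is controllable for every locally universal $H_0$, every root and every $B$.
\end{theorem}

The field $F$ carries no information about the graph, the interactions or the task. Its construction adapts the universal inputs of Sontag and Sussmann \cite{Sontag,Sussmann}, in the following elementary form.

\begin{lemma}\label{lem:jets}
For all positive integers $p,q$ there is a trigonometric polynomial $f:\mathbb R\to\mathbb R^p$, of any prescribed period and arbitrarily small amplitude, such that $Q(f,\dot f,\dots,f^{(q)})\not\equiv0$ for every nonzero complex polynomial $Q$ of degree at most $q^2$.
\end{lemma}

\begin{proof}
No such $Q$ vanishes on the whole grid $\{0,\dots,q^2\}^{p(q+1)}$. Assign different times within one period to the grid points. Trigonometric Hermite interpolation gives an $f$ whose values and first $q$ derivatives pass through all these points. Multiplying $f$ by a small nonzero constant only rescales the grid. \qed
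\end{proof}

I also use Lobry's theorem \cite{Lobry}: if a family of analytic volume-preserving vector fields on a compact connected manifold spans, with its Lie brackets, every tangent space, then any two points can be joined by following fields of the family forward in time.

\medskip
\noindent{\it Proof of Theorem \ref{th:periodic}.}
Let $q=D^2-1$. For an analytic local field $F$, let $V(t)$ be the propagator of $H_0+F(t)$, and put $B_I(t)=V^\dagger BV$. Then
\[
B_I^{(s)}=V^\dagger(\nabla^sB)V,\qquad \nabla O=\dot O+i[H_0+F,O].
\]
Conjugation by $V$ has determinant one on the $q$-dimensional space of traceless Hermitian matrices. The Wronskian of the coordinates of $B_I$ therefore equals
\[
Q=\det(B,\nabla B,\dots,\nabla^{q-1}B).
\]
This is a polynomial of degree at most $q^2$ in the components of $F$ and their first $q$ derivatives. Its coefficients depend on $H_0$ and $B$.

This polynomial is nonzero. Choose unitaries $V_1,\dots,V_q$ such that the $V_s^\dagger BV_s$ form a basis. By local universality, some piecewise constant local field takes the propagator through all of them in turn, up to phases. Approximate that field in the $L^1$ norm by a polynomial in $t$. If the approximation is close enough, the values of $B_I$ still contain a basis. The coordinates of $B_I$ are then linearly independent analytic functions, so their Wronskian does not vanish identically.

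Now take the components of $F$ from Lemma~\ref{lem:jets}, with $p=\sum_j(d_j^2-1)$. For every $H_0$ and $B$ in the theorem, the Wronskian is nonzero at some time, so the values of $B_I$ span the traceless Hermitian matrices. By analyticity, so do the derivatives of $B_I$ at any one time, and hence so do the operators $\nabla^sB$, $s\ge0$, at every time.

Regard time modulo the period as a coordinate $\theta$. On the compact manifold $SU(D)\times S^1$ the dynamics is
\[
\dot V=-i\big(H_0+F(\theta)+uB\big)V,\qquad\dot\theta=1 .
\]
For each constant $u$ this flow preserves the Haar measure. The difference of the fields with $u=1$ and $u=0$ is $(-iBV,0)$. Its repeated brackets with the field $u=0$ are $(-i(\nabla^sB)V,0)$. Together with that field they span every tangent space, and Lobry's theorem applies. \qed
\medskip

Finally, let me return to the linear networks of \cite{Siomau}. Here $\mathbf x$ lists the complex amplitudes of the modes and $u$ is the complex amplitude of the drive. The matrix $A$ is arbitrary, so directed edges and damping are allowed. The triangle excludes static detunings, but periodic ones succeed.

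\begin{theorem}\label{th:linear}
For each $N$ there are real periodic detunings $f_1(t),\dots,f_N(t)$, as weak as we wish, with the following property. For every complex $N\times N$ matrix $A$ and every root $r$, the system
\[
\dot{\mathbf x}=A(t)\,\mathbf x+\mathbf e_ru(t),\qquad A(t)=A-i\,\mathrm{diag}\big(f_1(t),\dots,f_N(t)\big),
\]
is controllable on every time interval if and only if all vertices are accessible.
\end{theorem}

\begin{proof}
An inaccessible vertex does not feel the signal. Assume that all vertices are accessible. Following Silverman and Meadows \cite{Silverman}, put $\mathbf b_0=\mathbf e_r$ and $\mathbf b_{s+1}=A(t)\mathbf b_s-\dot{\mathbf b}_s$. If the system is not controllable on an interval, some nonzero row solution of $\dot{\mathbf p}=-\mathbf pA(t)$ has $\mathbf p\,\mathbf e_r=0$ there. Differentiation gives $\mathbf p\,\mathbf b_s=0$ for all $s$, so $Q=\det(\mathbf b_0,\dots,\mathbf b_{N-1})$ vanishes on the interval. Now $Q$ is a polynomial of degree at most $N^2$ in $f$ and its first $N$ derivatives. Take $f$ from Lemma~\ref{lem:jets} with $p=q=N$. Since $f$ is analytic, it suffices to show that $Q$ is not the zero polynomial.

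When the derivatives are set to zero, $Q$ becomes the Kalman determinant of $A$ plus a diagonal matrix. Consider $\Delta+\kappa A$, where $\Delta$ is diagonal with distinct complex entries and $\kappa\ne0$ is small. Its spectrum is simple. The left eigenvector with eigenvalue $\lambda$ near $\Delta_k$ satisfies $(\lambda-\Delta_j)p_j=\kappa\sum_lp_lA_{lj}$. Normalizing $p_k=1$ and iterating, we obtain
\[
p_r=\kappa^n\sum_{v}\ \prod_{s=0}^{n-1}\frac{A_{v_{s+1}v_s}}{\Delta_k-\Delta_{v_s}}+O(\kappa^{n+1}),
\]
where the sum runs over the shortest directed paths $r=v_0\to\dots\to v_n=k$. A shortest path is determined by its vertex set. Different paths thus give different monomials in the independent variables $(\Delta_k-\Delta_j)^{-1}$, and the sum is nonzero for generic $\Delta$. For such $\Delta$ and small $\kappa$, every left eigenvector has $p_r\ne0$. The Kalman determinant of $(A+\Delta/\kappa,\mathbf e_r)$ is then nonzero, and so is the polynomial $Q$. \qed
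\end{proof}

In the model of \cite{Siomau}, LOCC across an existing edge supply an edge in the opposite direction. Adopt this convention, take a spanning tree of the underlying connected graph, and supply the reverse of each tree edge that points towards the root. All vertices become accessible. With the detunings of Theorem~\ref{th:linear}, at most $N-1$ links between neighbors therefore give controllability for all nonzero weights. No entanglement swapping is needed, and an accessible network needs no LOCC at all.

I have shown that a connected quantum network can be controlled from one vertex by one signal with no exceptional values of the couplings. For finite-level vertices, the control extends to the whole unitary group and the graph is left untouched. Static local fields suffice when the couplings have a known bound, in contrast to linear networks, where they fail on three vertices. A single periodic field works without any bound.

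These theorems concern what can be reached, and they do not bound the cost. The threshold $g_*$ comes from a compactness argument and depends on the network. The periodic fields constructed here contain very many harmonics. The signal that performs a given task still depends on the actual couplings, and Theorems~\ref{th:static} and \ref{th:periodic} assume a closed system. Moreover, the amplitudes in Lemma~\ref{lem:tree} decrease exponentially with the length of the path, so control by this mechanism may be slow. It remains open which networks allow one signal and static fields to perform each elementary gate in a time polynomial in $N$.

\end{document}
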